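# Worst-Case Optimal Hypertableau Reasoning for Description Logics

Claude

*Autonomous unpublished manuscript*

## Abstract

We present a hypertableau-based calculus that decides satisfiability in the description logic $\mathcal{SHOIQ}^+$ in nondeterministic single exponential time, with numbers coded in binary. This is optimal, and it removes one exponential from the bound of Motik, Shearer, and Horrocks. More precisely, the running time on a knowledge base $\mathcal K$ is $2^{O(k^3)}\cdot|\mathcal K|^{O(1)}$, where $k$ depends neither on the number of assertions nor on the numbers in number restrictions. This also improves the bound obtained by translation into two-variable logic with counting. The same calculus runs in deterministic exponential time when nominals, inverse roles, or number restrictions are absent, needs no branching on Horn knowledge bases, and runs in polynomial time on $\mathcal{ELHO}$.

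## 1. Introduction

Description logics (DLs) supply the formal basis of the ontology language OWL, and most of their applications depend on a procedure for checking the satisfiability of a knowledge base. Motik, Shearer, and Horrocks (2009) developed such a procedure for the DL $\mathcal{SHOIQ}^+$. In their *hypertableau* calculus, an axiom is used only after its whole antecedent has been matched, so Horn knowledge bases cause no case distinctions. Their main theorem states that the calculus decides satisfiability in 2NExpTime. They also exhibit derivations of doubly exponential length, although the problem is NExpTime-complete (Tobies, 2000; Pratt-Hartmann, 2005).

Later calculi have narrowed this gap without closing it. Le Duc, Lamolle, and Curé (2012) gave a tableau algorithm for $\mathcal{SHOIQ}$ that uses exponential space. The consequence-based calculus of Tena Cucala, Cuenca Grau, and Horrocks (2018, 2021) is optimal for the standard proper fragments, but not for the full logic. The NExpTime upper bound itself comes from Pratt-Hartmann's procedure for the two-variable logic with counting, $\mathcal C^2$. That procedure guesses complete types instead of deriving consequences, and it is exponential in the length of the numbers even over a fixed signature.

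In this paper, we present a calculus that is optimal both for the full logic and for these fragments. It applies hypertableau inferences to shared descriptions of individuals, and it represents the part of a model that is not tree-shaped by multiplicities. Theorem 1 shows that it runs in nondeterministic time
$$2^{O(k^3)}\cdot|\mathcal K|^{O(1)},$$
where $k$ measures the terminology and counts every number as one symbol. In particular, for fixed $k$ satisfiability is in NP even when both the ABox and the binary numbers are part of the input. Theorems 2–4 give the deterministic bounds for the fragments.

To the best of our knowledge, this is the first tableau-style calculus for $\mathcal{SHOIQ}$ with optimal worst-case complexity, and the displayed bound was not known for any algorithm. The complexity of each fragment was known; our contribution there is that one calculus attains all of these bounds.

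## 2. Preliminaries

We use the syntax and semantics of Motik et al. (2009, Section 2). Concepts are built from atomic concepts and nominals $\{a\}$ using the Boolean connectives, $\exists R.C$, $\forall R.C$, $\exists R.\mathsf{Self}$, $\geq n\,R.C$, and $\leq n\,R.C$, where $R$ is an atomic role or the inverse of one. A knowledge base $\mathcal K=(\mathcal R,\mathcal T,\mathcal A)$ has three parts:

- $\mathcal R$ contains role inclusions and transitivity, disjointness, (ir)reflexivity, and (a)symmetry axioms;
- $\mathcal T$ contains concept inclusions; and
- $\mathcal A$ contains concept, role, equality, and inequality assertions.

We read a symmetry axiom as $R\sqsubseteq R^-$. Roles in number restrictions, in $\exists R.\mathsf{Self}$, and in disjointness, irreflexivity, and asymmetry axioms must be *simple*, that is, without transitive subroles.

The size $|\mathcal K|$ is measured with numbers in binary. The parameter $k$ is the number of symbols in $\mathcal R$, in $\mathcal T$, and in the list of the distinct concepts and roles used in $\mathcal A$, where each number counts as one symbol. Thus $k=O(|\mathcal K|)$.

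We identify multisets with vectors of nonnegative integers, and write $[P]$ for 1 if $P$ holds and for 0 otherwise. We use the following known results.

**(P1)** A finite list of vectors in $\mathbb Z^q$ with entries bounded by $\mu\geq1$ in absolute value can be replaced by a list of the same length and the same sum that uses only vectors from the old list, and at most $2(q+1)\log_2(4(q+1)\mu)$ distinct ones. This is Theorem 1 of Eisenbrand and Shmonin (2006), applied after appending a coordinate 1 to each vector.

**(P2)** Let $Y$ be a matrix with $m$ rows and entries in $\{-1,0,1\}$. Each integer solution $z$ of $Yz=0$ is a sum of integer solutions of $\ell_1$-norm at most $(2m+1)^m$, each of which lies coordinatewise between $0$ and $z$ (Eisenbrand, Hunkenschröder, & Klein, 2018, Lemma 2).

**(P3)** A multigraph, possibly with loops, has an orientation with out-degrees $o_i$ if and only if it has $\sum_i o_i$ edges and each vertex set $X$ spans at most $\sum_{i\in X}o_i$ edges (Hakimi, 1965).

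**(P4)** If a real matrix has integer row and column sums, then its entries can be rounded up or down without changing these sums. This is the integrality of network flows.

## 3. Motivation and Algorithm Overview

### 3.1 Causes of the Double Exponential

Motik et al. (2009, Sections 5.3 and 5.4) identify two ways in which their calculus creates doubly exponentially many individuals. First, a label can grow after the tree below it has been built, so blocking may come too late. Second, the interaction of nominals, inverse roles, and number restrictions can turn all individuals of such a tree into *roots*, which are never blocked.

Large numbers cause a further problem. Consider the following axioms, where $n\geq1$:
$$\{a\}\sqsubseteq{\geq}n\,R.A\sqcap{\leq}n\,R.A,\qquad A\sqsubseteq\exists R^-.\{a\},\qquad A\sqsubseteq{\geq}h\,S.A,\qquad \mathsf{Asy}(S).\tag{1}$$
They force $A$ to have exactly $n$ instances, and they are satisfiable if and only if $2h\leq n-1$. Here $k$ is constant, but creating the instances one by one takes exponential time. Moreover, it is not enough to check that the ends of the $S$-edges can be matched up: the edges must also fit onto the available pairs of instances.

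### 3.2 The Algorithm at a Glance

The first phase of our algorithm derives *labels*, which describe single elements, and *arcs*, which describe pairs. Each is stored once. When an inference adds information to a label $M$, we keep $M$ and record an *update* $M\rightsquigarrow M'$. A disjunction yields one conclusion per disjunct, and the choice among them is postponed. This phase involves no guessing and never looks at the numbers.

The second phase looks for a *weighted ABox* over the derived labels and arcs. It divides the roots into classes, gives the size of each class, and says how many edges of each kind join any two classes. The main difficulty is to show that few classes suffice, however large the numbers are (Lemma 7).

### 3.3 Related Work

The *Hyp*-rule and the idea of introducing roots are taken from Motik et al. (2009), who refined the nominal introduction rule of Horrocks and Sattler (2007). Sharing labels is a form of global caching (Goré & Nguyen, 2007). Nguyen (2012) and Nguyen and Golińska-Pilarek (2014) combined global caching with integer programming for $\mathcal{SHIQ}$ and $\mathcal{SHOQ}$, respectively. On Horn input, our first phase resembles the procedures of Kazakov (2009) and of Ortiz, Rudolph, and Šimkus (2010).

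Describing a model by the multiplicities of local configurations, and using sparse integer solutions to keep the description short, are ideas of Pratt-Hartmann (2005). To keep edges apart, he refines the types so that their number grows with the *value* of the largest number. His NP bound for data complexity (Pratt-Hartmann, 2009) treats the formula, including its numbers, as fixed. Kopczyński and Tan (2015) study models of $\mathcal C^2$ as regular edge-colored graphs.

Lemmas 2 and 3 are versions of standard balancing and detachment arguments (Hilton, 1984; Bahmanian & Rodger, 2012). The separate treatment of rare types in Lemma 7 follows the "kings" of Grädel, Kolaitis, and Vardi (1997).

## 4. The Satisfiability Checking Algorithm

### 4.1 Preprocessing

We treat $\bot$ as an atomic concept, and we associate with each individual $a$ an atomic concept $O_a$, called a *name*. We assume that at least one name exists and write $\nu$ for the number of names.

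**Definition 1** (Clause Set). A *clause set* $\mathcal C$ is a finite set of axioms of two kinds.

- A *DL-clause* is an implication $U_1\wedge\dots\wedge U_h\to V_1\vee\dots\vee V_q$ with $q\geq1$ over atoms $A(x)$, $A(y)$, $R(x,x)$, and $R(x,y)$. If $y$ occurs, then the antecedent must contain an atom $R(x,y)$.
- A *restriction* has the form $A\sqsubseteq{\geq}n\,R.B$ (*at-least*) or $A\sqsubseteq{\leq}n\,R.B$ (*at-most*) with $n\geq1$. We call $A$ its *trigger*.

Here $A$ and $B$ are atomic concepts and $R$ is a possibly inverse role. A *weak model* satisfies these axioms and interprets each name as a singleton. A *model* is a weak model in which $\bot$ is empty.

The standard structural transformation (Motik et al., 2009, Section 4.1.2; Tena Cucala et al., 2018) makes all asserted concepts atomic and reduces $\mathcal T$ to restrictions and axioms of the forms
$$A_1\sqcap\dots\sqcap A_h\sqsubseteq B_1\sqcup\dots\sqcup B_q,\qquad A\sqsubseteq\forall R.B,\qquad A\sqsubseteq\exists R.\mathsf{Self},\qquad\exists R.\mathsf{Self}\sqsubseteq A.$$
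We write $O_a$ for $\{a\}$, and treat $\top$ as an atomic concept with the clause $\to\top(x)$.

For each axiom $A\sqsubseteq\forall R.B$ and each transitive subrole $T$ of $R$, we add $A\sqsubseteq\forall T.B_T$, $B_T\sqsubseteq\forall T.B_T$, and $B_T\sqsubseteq B$, with $B_T$ fresh. We then drop the transitivity axioms (Kazakov, 2009). All remaining axioms other than restrictions can be written as DL-clauses.

Equality assertions are eliminated by renaming. Assertions $A(a)$, $R(a,b)$, and $a\not\approx b$ become $O_a(x)\to A(x)$, $O_a\sqsubseteq{\geq}1\,R.O_b$, and $O_a(x)\wedge O_b(x)\to\bot(x)$, respectively.

We call $\mathcal K$ *Horn* if all resulting DL-clauses have $q=1$ and all at-most restrictions have $n=1$. With the usual polarity-sensitive renaming, this includes Horn-$\mathcal{SHOIQ}$. For Horn $\mathcal K$, we also replace each $A\sqsubseteq{\geq}n\,R.B$ with $n\geq2$ by $A\sqsubseteq{\geq}1\,R.B_1$ and $A\sqsubseteq{\geq}1\,R.B_2$, where $B_1,B_2$ are fresh and are declared disjoint subconcepts of $B$. The final clause set is denoted by $\mathcal C(\mathcal K)$.

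**Lemma 1.** *$\mathcal C(\mathcal K)$ is computable in polynomial time and is equisatisfiable with $\mathcal K$. It has $O(k)$ roles, $O(k^2)$ atomic concepts other than names, and $O(k)$ restrictions whose trigger is not a name.*

*Proof.* The bounds are immediate, and the structural transformation preserves satisfiability. For transitivity, interpret $B_T$ as $B\sqcap\forall T.B$ in one direction. In the other, close the roles under the transitivity and inclusion axioms. This leaves simple roles unchanged, and the added axioms ensure that the original universal restrictions still hold.

For the step on Horn knowledge bases, take a countable model $I$ of either version. Its direct power $I^\omega$ is a model of the same version. It has at most $2^{\aleph_0}$ elements, and each instance of $A$ has $2^{\aleph_0}$ $R$-neighbors in $B$. Hence the old restriction holds in $I^\omega$. To satisfy the new axioms, choose by transfinite recursion two previously unchosen such neighbors for each instance of $A$, and put one into $B_1$ and the other into $B_2$. □

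### 4.2 The Calculus

**Definition 2** (Labels and Arcs). A *label* is a set of atomic concepts and *loops* $R^\circ$, where $R^\circ=(R^-)^\circ$ stands for $\exists R.\mathsf{Self}$. An *arc* is a triple $\alpha=(M,\rho,N)$ consisting of a *source* label $M$, a nonempty set of roles $\rho$, and a *target* label $N$. Its *reverse* is $\alpha^-=(N,\rho^-,M)$, where $\rho^-=\{R^-\mid R\in\rho\}$. We put $\rho^\circ=\{R^\circ\mid R\in\rho\}$, and we compare arcs by componentwise inclusion.

A label describes an interpretation with one element, and an arc describes one with two elements, in which exactly the listed atoms hold. A *clash* is a label containing $\bot$ or two different names. A label or arc is *closed* if it involves no clash and the interpretation it describes satisfies all DL-clauses of $\mathcal C$.

A restriction with trigger $A$, role $R$, and filler $B$ *counts* the arc $(M,\rho,N)$ if $A\in M$, $R\in\rho$, and $B\in N$. It *counts* the label $M$ if $\{A,R^\circ,B\}\subseteq M$.

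**Definition 3** (Saturation and Derivation). A *saturation* $\mathcal S$ of $\mathcal C$ is a set of labels, arcs, updates $M\rightsquigarrow M'$, and facts $\mathsf{root}(M)$. It is obtained from the labels $\{O_a\}$ by applying the rules of Table 1 exhaustively, in any order. The labels occurring in a conclusion are added with it, and updates $M\rightsquigarrow M$ are omitted. Except in the *Hyp*- and *Upd*-rules, all labels and arcs in the premises must be closed.

If $\mathsf{root}(Q)\in\mathcal S$, then $Q$ is a *root label*. A *bound* is an at-most restriction or a root label. A root label $Q$ *counts* the label $Q$ and all arcs with target $Q$.

A *derivation* is a tree of clause sets, each paired with a saturation. Suppose that the saturation of a node $\mathcal C$ has a label with two names $O_a,O_b$, and that $\mathcal C$ lacks the clause $O_a(x)\wedge O_b(x)\to\bot(x)$. Then the *Id-rule* gives the node two children: in the first, $O_b$ is replaced everywhere by $O_a$, and in the second, that clause is added. All other nodes are leaves.

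Table 1: The Saturation Rules

| Rule | If | then add |
|---|---|---|
| *Hyp* | $\varphi$ is a label $M$ that is not a clash, or an arc with closed source $M$ and closed target; $\varphi$ violates an instance of a DL-clause; and this rule has not yet been applied to $\varphi$ | for each consequent atom $X$ of one such instance: $M\rightsquigarrow M\cup\{X\}$ if $X$ concerns only the element described by $M$, and the arc $\varphi$ extended by $X$ otherwise |
| $\geq$ | $A\in M$, and $A\sqsubseteq{\geq}n\,R.B$ is in $\mathcal C$ | $(M,\{R\},\{B\})$ |
| *Upd* | $(M,\rho,N)$ and $N\rightsquigarrow N'$ | $(M,\rho,N')$ |
| $\approx_1$ | a bound counts both $(M,\rho,N)$ and $(M,\rho',N')$ | $(M,\rho\cup\rho',N\cup N')$ |
| $\approx_2$ | $\alpha=(M,\rho,N)$, $\beta=(N,\rho',N')$, and a bound counts both $\alpha^-$ and $\beta$ | $M\rightsquigarrow M\cup N'$ and $(M,\rho\cup\rho'^-,N)$ |
| $\approx_3$ | $\alpha=(M,\rho,N)$, and a bound counts both $\alpha$ and $M$, or both $\alpha^-$ and $N$ | $M\rightsquigarrow M\cup N\cup\rho^\circ$ |
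| *Root* | $M$ contains a name | $\mathsf{root}(M)$ |
| *NI* | $\alpha=(M,\rho,N)$, $\mathsf{root}(N)$, and an at-most restriction counts $\alpha^-$ | $\mathsf{root}(M)$ |
| *Join* | $\mathsf{root}(M)$, and the label $N$ contains $M$ or shares a name with $M$ | $M\rightsquigarrow M\cup N$ |
| *Rev* | $\alpha=(M,\rho,N)$, $\mathsf{root}(M)$, and $\mathsf{root}(N)$ | $\alpha^-$ |

Fix a saturation $\mathcal S$. A *link* is a closed arc of $\mathcal S$ or the reverse of one. A *color* is a link between root labels, or a triple $(M,\emptyset,N)$ with $M$ and $N$ root labels. A color that equals its own reverse is replaced by two copies, regarded as reverses of each other. Thus $t\neq t^-$ for all colors $t$.

A multiset of links and colors with source $M$ is *valid* for $M$ if each restriction with trigger in $M$ is met. That is, the number of members that the restriction counts, plus one if it counts $M$, is at least $n$ or at most $n$, as appropriate.

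**Definition 4** (Weighted ABox). A *weighted ABox* over $\mathcal S$ consists of

- finitely many *classes* $i$, each with a root label $M_i$, an integer weight $n_i\geq1$, a multiset $\xi_i$ of colors, and a multiset $\eta_i$ of links;
- an integer $E_{ij}(t)\geq0$ for all classes $i,j$ and each color $t$ from $M_i$ to $M_j$, with $E_{ij}(t)=0$ for other colors; and
- a set $\Phi$ of links whose targets contain no name, with multisets of links $\sigma_t$ and $\tau_t$ for each $t\in\Phi$.

With $n(Q)$ the total weight of the classes labeled $Q$, the following must hold.

**(W1)** Each name occurs in the label of exactly one class, and this class has weight 1.

**(W2)** For all $i$, $j$, and $t$,
$$E_{ij}(t)=E_{ji}(t^-),\qquad\sum_tE_{ij}(t)=n_in_j-[i=j]\,n_i,\qquad\sum_jE_{ij}(t)=n_i\,\xi_i(t).$$

**(W3)** The multiset $\xi_i+\eta_i$ is valid for $M_i$, and all members of $\eta_i$ are in $\Phi$.

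**(W4)** For $t=(M,\rho,N)\in\Phi$, the multiset $\{t^-\}+\sigma_t+\tau_t$ is valid for $N$, and all members of $\sigma_t$ are in $\Phi$. No at-most restriction counts the reverse of a member of $\tau_t$. For each label $Q$, at most $\max(0,\,n(Q)-[Q=M])$ members of $\tau_t$ have target $Q$.

Intuitively, $\xi_i$ lists the edges from a root to the other roots, and $\eta_i$ lists the edges to its children. An element created along $t$ gets children along $\sigma_t$ and is joined to roots along $\tau_t$.

The algorithm accepts if and only if the saturation at some leaf has a weighted ABox.

### 4.3 From Weighted ABoxes to Models

A *coloring* of a finite set of labeled elements assigns to each ordered pair of distinct elements a color $c(u,v)$ from the label of $u$ to that of $v$, with $c(v,u)=c(u,v)^-$. The *star* $\xi(u)$ is the multiset of all $c(u,v)$. We write $\mathbf 1_t$ for the unit vector of $t$.

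**Lemma 2** (Switching). *Let $u\neq v$ have the same label in a coloring. Then*
$$\xi(u)-\xi(v)=\sum_l(\mathbf 1_{s_l}-\mathbf 1_{t_l}),$$
*where the left-hand side is positive at each $s_l$ and negative at each $t_l$, and the following holds. Any subset of the summands can be subtracted from $\xi(u)$ and added to $\xi(v)$ by exchanging $c(u,w)$ with $c(v,w)$ for some elements $w$, and possibly $c(u,v)$ with $c(v,u)$. No other star changes.*

*Proof.* Form a directed multigraph on the colors with an edge from $c(u,w)$ to $c(v,w)$ for each $w\notin\{u,v\}$, and an edge from $c(u,v)$ to $c(v,u)$. Out-degree minus in-degree is given by $\xi(u)-\xi(v)$. Hence the edges split into cycles and paths, where each path leads from a color $s_l$ with positive difference to a color $t_l$ with negative difference. Performing the exchanges along a path transfers exactly the corresponding summand. □

**Lemma 3** (Detachment). *If (W2) holds, then disjoint sets $V_i$ of $n_i$ elements labeled $M_i$ can be colored so that each element of $V_i$ has star $\xi_i$.*

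*Proof.* The first two equations of (W2) give a coloring in which $E_{ij}(t)$ ordered pairs in $V_i\times V_j$ have color $t$. Choose one that minimizes $\sum_u\|\xi(u)\|_2^2$. Suppose that $u,v\in V_i$ and $\xi(u)(s)\geq\xi(v)(s)+2$. Transferring one summand with $s_l=s$ preserves all $E_{ij}(t)$ and decreases the sum, a contradiction. So within $V_i$ each coordinate varies by at most 1. Its average is the integer $\xi_i(s)$, so it is constant. □

**Lemma 4** (Completeness). *If a saturation of $\mathcal C$ has a weighted ABox, then $\mathcal C$ has a model.*

*Proof.* Start with the colored set $F=\bigcup_iV_i$ from Lemma 3. For each $u\in V_i$ and each member $t$ of $\eta_i$, create an element labeled with the target of $t$ and join $u$ to it by $t$. Whenever $v$ has been created from $u$ along $t$, create further elements from $v$ along the members of $\sigma_t$. Also join $v$, by the members of $\tau_t$, to pairwise distinct elements of $F\setminus\{u\}$ with the required labels. There are enough of these by (W4).

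No pair is joined twice, so the labels and edges define an interpretation. The DL-clauses hold and $\bot$ is empty, because all labels and links are closed and the variable $y$ is always guarded by a role atom. Names are singletons by (W1).

An element created along $t$ has exactly the edges $\{t^-\}+\sigma_t+\tau_t$. An element of $V_i$ has the edges $\xi_i+\eta_i$, together with edges that no at-most restriction counts. Hence all restrictions hold. □

### 4.4 From Models to Weighted ABoxes

Let $d$ be the sum of the numbers in all restrictions of $\mathcal C$. An element or pair of an interpretation *satisfies* a label or arc if it makes at least the listed atoms true.

**Lemma 5** (Unraveling). *Let $I$ be a weak model of $\mathcal C$ in which no element satisfies a clash of $\mathcal S$. Then $\mathcal C$ has a model $J$ in which each element $u$ is described exactly by a closed label $\lambda(u)$ of $\mathcal S$, and each pair of distinct elements is either unrelated or described exactly by a link, its* type. *Call $u$ a* root *if $\lambda(u)$ is a root label. Each nonroot has a* parent, *and some pairs, whose types are arcs of $\mathcal S$, are designated as* own, *so that the following hold.*

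1. *If $(u,v)$ is own, then $v$ is a root or $u$ is the parent of $v$.*
2. *Each $u$ has a set $W(u)$ of at most $d$ neighbors $v$ such that $(u,v)$ is own or $v$ is the parent of $u$. It includes every $v$ such that an at-most restriction counts the type of $(u,v)$. The types from $u$ to any finite set of neighbors containing $W(u)$ form a valid multiset.*
3. *If $(v,w)$ is own, $w$ is a root, and an at-most restriction counts the type of $(w,v)$, then $v$ is a root.*

*Proof.* A *state* is a pair $(e,M)$ such that $e\in\triangle^I$ satisfies the label $M$ of $\mathcal S$ but satisfies no $M'$ with $M\rightsquigarrow M'$. We call the last condition *stability*. A *move* from $(e,M)$ to $f\in\triangle^I$ is a maximal arc among the arcs of $\mathcal S$ that have source $M$ and are satisfied by $(e,f)$.

The label of a state is closed: it is not a clash, and if it violated a clause, then $e$ would satisfy one of the conclusions of the *Hyp*-rule. If $(M,\rho,N)$ is a move to $f$, then $(f,N)$ is a state, by the *Upd*-rule and maximality. The move is closed, since otherwise the *Hyp*-rule would contradict stability or maximality. Thus all rules apply to states and moves. The $\approx_1$-rule gives:

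($*$) Two moves from one state to the same element are equal if a common bound counts them.

*Construction.* Each element $u$ of $J$ carries a state $(\pi(u),\lambda(u))$. We start with one element for each state whose label is a root label. For each element $u$ with state $(e,M)$, and each move $\alpha=(M,\rho,N)$ from this state to some $f$, we apply the first case that fits.

- (a) If $f=e$ and $N\cup\rho^\circ\subseteq M$, do nothing.
- (b) If $u$ has a parent $v$ with $\pi(v)=f$, and $\alpha$ is contained in the type of $(u,v)$, do nothing.
- (c) If $N$ is a root label, join $u$ by $\alpha$ to the root $v$ with state $(f,N)$.
- (d) Otherwise, create an element $v$ with state $(f,N)$ and parent $u$, and join $u$ to it by $\alpha$.

The own pairs are the pairs $(u,v)$ from cases (c) and (d). Property 1 is clear, and Property 3 follows from the *NI*-rule.

*Types are well defined.* Suppose that case (c) joins $u$ to $v$.

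- If $v=u$, then the bound $N=M$ counts $\alpha$ and $M$. By the $\approx_3$-rule and stability, case (a) would have applied.
- If $v$ is the parent of $u$, let $\gamma$ be the move that created $u$. The bound $N$ counts $\gamma^-$ and $\alpha$. By the $\approx_2$-rule and the maximality of $\gamma$, case (b) would have applied.
- By ($*$), no other move of $u$ leads to $v$.

It remains to compare the two directions when $u$ is also a root. By the *Rev*-rule, $\alpha^-$ is contained in a move $\alpha'$ from $(f,N)$ to $e$. The target of $\alpha'$ contains $M$, so it equals $M$ by the *Join*-rule and stability. Applying the *Rev*-rule to $\alpha'$ and using the maximality of $\alpha$, we obtain $\alpha'=\alpha^-$. Case (a) does not apply to $\alpha'$, as it would give $e=f$ and $M\subseteq N$, hence $M=N$ by the *Join*-rule, and so $u=v$. Therefore $(v,u)$ is own and has type $\alpha^-$.

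*$J$ is a model.* The DL-clauses hold and $\bot$ is empty because labels and types are closed. Following updates from $\{O_a\}$ leads to a state whose label contains $O_a$. This label is a root label, and the state is unique by the *Join*-rule and stability. So names are singletons.

Let $u$ have state $(e,M)$, and consider $A\sqsubseteq{\geq}n\,R.B$ with $A\in M$. In $I$, the element $e$ has distinct $R$-neighbors $f_1,\dots,f_n$ in $B$. By the $\geq$-rule, for each $i$ some move to $f_i$ contains $(M,\{R\},\{B\})$. Each of the cases (a)–(d) gives $u$ an $R$-neighbor in $B$ that $\pi$ maps to $f_i$. These $n$ neighbors are distinct.

Now consider $A\sqsubseteq{\leq}n\,R.B$ with $A\in M$. By Property 3 and the symmetry of own pairs between roots, each $R$-neighbor of $u$ in $B$ is $u$ itself, the parent of $u$, or an *own neighbor*, that is, some $v$ with $(u,v)$ own. The map $\pi$ sends them to $R$-neighbors of $e$ in $B$, so it suffices to show that $\pi$ is injective on them.

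- Two own neighbors with the same image coincide by ($*$).
- If an own neighbor and $u$ had the same image, then the $\approx_3$-rule and stability would put the move into case (a).
- If an own neighbor and the parent had the same image, then the $\approx_2$-rule, the stability of the parent's state, and the maximality of the move creating $u$ would make the condition of case (b) true.
- If $u$ and its parent had the same image, then the $\approx_3$-rule and the stability of the parent's state would put the move creating $u$ into case (a).

Finally, let $W(u)$ consist of the neighbors other than $u$ found in these two arguments, taken over all restrictions. This gives Property 2. □

**Lemma 6** (Finite Core). *If the clause set at a leaf has a model, then its saturation $\mathcal S$ has a weighted ABox with at most $|\mathcal S|(d+1)^{|\mathcal S|+1}$ classes, all of weight 1, in which each $\eta_i$, $\sigma_t$, and $\tau_t$ has at most $d$ members.*

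*Proof.* At a leaf, no element of a model satisfies a clash of $\mathcal S$. Take $J$ from Lemma 5. We build a set $F$ of roots. Initially, for each root label, $F$ contains $d+1$ elements with that label, or all of them if there are fewer. In particular, $F$ contains all named elements.

Call an own pair $(u,v)$ *open* if $v\notin F$. Call an open pair *bad* if an at-most restriction counts the type of $(w,v)$ for some $w\in F\cap W(v)$ with $w\neq u$. In that case $v\in W(w)$ by Property 2. Moreover, $v$ is a root: otherwise $u$ would be its parent, so $(v,w)$ would be own, contradicting Property 3.

As long as some arc $t$ is the type of an open pair and all open pairs of type $t$ are bad, add the second components of these pairs to $F$. Each round adds at most $d|F|$ elements, and afterwards no pair of type $t$ is ever open again. There are thus at most $|\mathcal S|$ rounds, which gives the bound on $|F|$.

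Make each $u\in F$ a class, and color $F$ as in $J$, choosing arbitrarily between the two copies of a duplicated color. Let $\eta_u$ consist of the types from $u$ to $W(u)\setminus F$, and let $\Phi$ consist of the types of open pairs. Then (W1)–(W3) hold.

For $t\in\Phi$, choose an open pair $(u,v)$ of type $t$ that is not bad. Each $w\in W(v)\setminus\{u\}$ forms an own pair $(v,w)$. Put its type into $\sigma_t$ if $w\notin F$, and into $\tau_t$ otherwise. The members of $\tau_t$ correspond to distinct elements of $F\setminus\{u\}$, so (W4) is immediate except for the bound for $Q=\lambda(u)$ when $u\notin F$. In that case, either $Q$ is not a root label and no member of $\tau_t$ has target $Q$, or $n(Q)\geq d+1$ by the initial choice of $F$. □

This weighted ABox can be doubly exponential in size. We next compress it. From now on, $\mathcal C$ is a clause set in a derivation for $\mathcal C(\mathcal K)$. By Lemma 1 we can fix two parameters.

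- $D=2^{O(k^2)}$ bounds the number of name-free labels, the number of colors and links between name-free labels, and the number of colors between any two fixed labels.
- $m=O(k)$, with $m\geq1$, bounds the number of restrictions whose trigger is not a name.

**Lemma 7** (Compression). *Given a weighted ABox as in Lemma 6, with set of classes $F$, there is a weighted ABox with the same $\Phi$, $\sigma_t$, $\tau_t$, and $n(Q)$, in which each $\eta_i$ has at most $d|F|$ members, and whose number of classes is polynomial in $D^m$, $(2m+1)^{m^2}$, $\nu$, and $\log((d+2)|F|)$.*

*Proof.* We view $F$ as a colored set in which each $u$ also carries a multiset $\eta(u)$ of links from $\Phi$. We call $u$ valid if $\xi(u)+\eta(u)$ is valid. For a multiset $\zeta$ with a name-free source, let $\mathsf{cnt}(\zeta)\in\mathbb N^m$ record how many members each restriction counts.

We shall change the coloring and the $\eta(u)$ so that all elements remain valid and few triples $(\lambda(u),\xi(u),\eta(u))$ occur. The total number of members of the $\eta(u)$ will not change. Grouping the elements by these triples and counting the colored pairs then gives the required weighted ABox. Put
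$$g=(2m+1)^m,\qquad\varepsilon=\frac1{12D^2},\qquad p=\Big\lceil 2D(Dg+1)^m(D+1)\log_2\big(4(D+1)|F|\big)\Big\rceil,\qquad Z=\frac{3pg^2}{\varepsilon^2}.$$

*Step 1: removing rare labels and colors.* Let $F_0$ initially consist of the named elements, and write $G=F\setminus F_0$. While some label occurs on between 1 and $Z-1$ elements of $G$, or some color occurs on between 1 and $Z-1$ ordered pairs in $G$, move the elements involved to $F_0$. Each label and each color causes at most one such move, so $|F_0|\leq\nu+3DZ$. Afterwards, every label or color that occurs in $G$ does so at least $Z$ times. For $u\in G$, let $b(u)$ be its star in the coloring restricted to $G$.

*Step 2: balancing.* Consider all choices of coloring and of multisets $\eta(u)$ over $\Phi$ that keep all elements valid and preserve both the number of occurrences of each color in $G$ and the total number of members of the $\eta(u)$. Take one minimizing $\sum_{u\in G}\|b(u)\|_2^2$. We claim that
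$$\|b(u)-b(v)\|_\infty\leq g\qquad\text{for all }u,v\in G\text{ with the same label.}\tag{2}$$

Consider the following operations on $u$ and $v$:

- transferring one summand of $b(u)-b(v)$, by Lemma 2 applied to $G$;
- exchanging $c(u,w)$ with $c(v,w)$ for one $w\in F_0$; and
- moving one member of $\eta(u)$ to $\eta(v)$, or one member of $\eta(v)$ to $\eta(u)$.

The operations are independent of each other and change no star of a third element. Each subtracts some $a_l\in\{-1,0,1\}^m$ from $\mathsf{cnt}(\xi(u)+\eta(u))$ and adds it to $\mathsf{cnt}(\xi(v)+\eta(v))$. The sum $z$ of all the $a_l$ is the difference of these two vectors.

Apply (P2) to the matrix $(a_1\ a_2\ \cdots\mid-\mathrm{Id})$ and the solution $(1,\dots,1,z)$. This partitions the operations into groups of size at most $g$, each with total effect coordinatewise between $0$ and $z$. After performing one group, every count at $u$ and at $v$ lies between its two former values, so both elements are still valid.

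Suppose that $b(u)(s)-b(v)(s)>g$. Perform a group containing a summand with $s_l=s$. Write $b(u)-b(v)=P+P'$, where $P$ collects the summands in this group. The vectors $P$ and $P'$ never have opposite signs in a coordinate, and both are positive at $s$. The sum of squares therefore drops by $2\langle P,P'\rangle>0$, a contradiction. This proves (2).

*Step 3: choosing few stars.* Partition $G$ by label and by $\mathsf{cnt}(b(u))$. By (2), there are at most $D(Dg+1)^m$ parts. In each part, use (P1) to replace the vectors $b(u)$ by new vectors $b'(u)$. This preserves $\mathsf{cnt}(b(u))$, so all elements remain valid if we can recolor $G$ with the stars $b'(u)$.

Grouping by label and by $b'(u)$ divides $G$ into at most $p$ sets $V_i$, with sizes $n_i$ and stars $b_i$. Note that $p$ does not depend on $Z$ or $F_0$.

*Step 4: recoloring $G$.* By Lemma 3, it suffices to find numbers $E_{ij}(t)$ that satisfy (W2) for the $n_i$ and $b_i$. We treat each unordered pair of labels separately. Let $V$ and $V'$ be the sets of elements of $G$ with these labels, where possibly $V=V'$. Below, $i$ ranges over the sets $V_i\subseteq V$, $j$ over the sets $V_j\subseteq V'$, and $t$ over the colors from the label of $V$ to that of $V'$.

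Let $E_t$ be the number of pairs in $V\times V'$ that had color $t$ after Step 2, and let $\delta_t=E_t/(|V||V'|)$. By (2) and (P1),
$$\sum_in_ib_i(t)=\sum_jn_jb_j(t^-)=E_t,\qquad\Big|b_i(t)-\frac{E_t}{|V|}\Big|\leq g,\qquad\Big|b_j(t^-)-\frac{E_t}{|V'|}\Big|\leq g.\tag{3}$$
Also, $\sum_tb_i(t)=|V'|-[V=V']$, and symmetrically for $b_j$.

Choose $t_0$ with $E_{t_0}$ maximal. Call $t_0$ *reserved*, and also $t_0^-$ if $V=V'$. The $\delta_t$ of the unreserved colors sum to at most $1-1/D$.

We first place each unreserved color $t$. If $V=V'$, we do this for only one of $t$ and $t^-$. In all cases the reverse color is then determined by $E_{ji}(t^-)=E_{ij}(t)$. We may assume $E_t>0$, so $E_t\geq Z$.

Put $r_i=n_ib_i(t)$ and $r'_j=n_jb_j(t^-)$. Call $i$ *small* if $n_i<1/\varepsilon$, and likewise for $j$. Let $r$ and $r'$ be the sums of the $r_i$ and the $r'_j$ over small indices. Since $|V|\geq Z$ and $E_t\geq Z$,
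$$r\leq\frac p\varepsilon\Big(\frac{E_t}{|V|}+g\Big)\leq\frac{2pg}{\varepsilon Z}E_t\leq\varepsilon E_t,$$
and likewise $r'\leq\varepsilon E_t$. Define
$$\phi_{ij}=r_ir'_j\cdot\begin{cases}0&\text{if }i\text{ and }j\text{ are small,}\\1/(E_t-r')&\text{if only }i\text{ is small,}\\1/(E_t-r)&\text{if only }j\text{ is small,}\\\dfrac{E_t-r-r'}{(E_t-r)(E_t-r')}&\text{otherwise.}\end{cases}$$
This nonnegative matrix has row sums $r_i$ and column sums $r'_j$. By (3),
$$\frac{\phi_{ij}}{n_in_j}\leq\frac{(E_t/|V|+g)(E_t/|V'|+g)}{(1-\varepsilon)E_t}\leq\frac{\delta_t+3g^2/Z}{1-\varepsilon}\leq\delta_t+4\varepsilon.$$
Round it by (P4) to obtain $E_{ij}(t)$. If $i$ and $j$ are both small, then $E_{ij}(t)=0$. Otherwise $n_in_j\geq1/\varepsilon$, so $E_{ij}(t)\leq(\delta_t+5\varepsilon)n_in_j$.

Let $\ell_{ij}$ be $n_in_j-[i=j]\,n_i$ minus the sum of the $E_{ij}(t)$ over all unreserved colors. Unless $i$ and $j$ are both small, $\ell_{ij}\geq(1/D-6D\varepsilon)n_in_j=n_in_j/(2D)$. Thus in all cases
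$$\ell_{ij}\geq0,\qquad\text{and}\qquad\ell_{ij}\geq\frac{n_in_j}{2D}\quad\text{for }i\neq j.\tag{4}$$

If $V\neq V'$, put $E_{ij}(t_0)=\ell_{ij}$. The row and column sums are correct because they are correct for all other colors and for the total.

If $V=V'$, then $\ell_{ij}=\ell_{ji}$ and $\ell_{ii}$ is even. Form a multigraph with $\ell_{ij}$ edges between $i\neq j$ and $\ell_{ii}/2$ loops at $i$. The degree of $i$ is $o_i+o'_i$, where $o_i=n_ib_i(t_0)$ and $o'_i=n_ib_i(t_0^-)$, and $\sum_io_i=\sum_io'_i=E_{t_0}$. By (P3), an orientation with out-degrees $o_i$ exists provided that, for each index set $X$, the sum $\sum_{i\in X}(o'_i-o_i)$ is at most the number of edges leaving $X$.

Let $h=\sum_{i\in X}n_i$. By (3), applied to $X$ and to its complement, that sum is at most $2g\min(h,|V|-h)$. By (4), the number of edges leaving $X$ is at least
$$\frac{h(|V|-h)}{2D}\geq\frac{|V|}{4D}\min(h,|V|-h).$$
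Since $|V|\geq Z\geq8gD$, the orientation exists. Let $E_{ij}(t_0)=E_{ji}(t_0^-)$ be the number of edges directed from $i$ to $j$.

Now (W2) holds. We recolor $G$ by Lemma 3, leaving all pairs that involve $F_0$ unchanged.

*Step 5: the remaining edges.* For $u\in G$, form a vector of dimension at most $D|F_0|+D$ that consists of $\eta(u)$ and, for each $w\in F_0$, the unit vector of $c(u,w)$. Its entries are at most $(d+1)|F|$. Within each $V_i$, replace these vectors using (P1).

Each new vector belonged to an element with the same label and the same $b_i$, so all elements of $G$ remain valid. Sums are preserved, so each $w\in F_0$ keeps its star. With $q=D|F_0|+D+1$, the number of distinct triples $(\lambda(u),\xi(u),\eta(u))$ is now at most
$$|F_0|+2pq\log_2\big(4q(d+1)|F|\big).$$
This is polynomial in the stated quantities. □

### 4.5 Termination and Complexity

**Lemma 8** (Termination). *Each branch of a derivation for $\mathcal C(\mathcal K)$ has length at most $\nu^2$. Each saturation has size $2^{O(k^2)}|\mathcal K|^{O(1)}$ and can be computed within a deterministic time bound of the same form.*

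*Proof.* In both children of an *Id*-inference, there are fewer pairs of names that have not been declared distinct. Every new label is a singleton, or is obtained from a label that is not a clash by adding one atom, or is a union of two closed labels and some loops. It therefore has at most two names. By Lemma 1, there are $2^{O(k^2)}(\nu+1)^2$ such labels and $2^{O(k)}$ sets of roles. Facts are never removed, and each rule has a bounded number of premises. □

We can now prove our main result.

**Theorem 1.** *Let $\mathcal K$ be a $\mathcal{SHOIQ}^+$ knowledge base with numbers coded in binary, and take any derivation for $\mathcal C(\mathcal K)$. Then $\mathcal K$ is satisfiable if and only if the saturation at some leaf has a weighted ABox. The algorithm can be implemented to run in nondeterministic time $2^{O(k^3)}\cdot|\mathcal K|^{O(1)}$, and hence in NExpTime.*

*Proof.* A node to which the *Id*-rule is applied has a model if and only if one of its children does. By Lemmas 1 and 8, $\mathcal K$ is thus satisfiable if and only if some leaf has a model. By Lemmas 4 and 6, this holds if and only if some leaf has a weighted ABox.

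We have $\log(d+2)=|\mathcal K|^{O(1)}$, so Lemmas 6 and 8 give $\log|F|\leq2^{O(k^2)}|\mathcal K|^{O(1)}$. Both $D^m$ and $(2m+1)^{m^2}$ are $2^{O(k^3)}$. Lemma 7 therefore yields a weighted ABox with $2^{O(k^3)}|\mathcal K|^{O(1)}$ classes, all of whose numbers are at most $(d+1)|F|^2$. Written in binary, it has size $2^{O(k^3)}|\mathcal K|^{O(1)}$.

The algorithm guesses a branch, computes the saturations along it, guesses a weighted ABox of this size, and checks (W1)–(W4) in time polynomial in the data involved. □

The problem is NExpTime-hard (Tobies, 2000). By the nondeterministic time hierarchy theorem, the exponent $O(k^3)$ therefore cannot be replaced by $k^{o(1)}$.

## 5. Discussion

We now show that the calculus becomes cheaper on the standard fragments.

### 5.1 Omitting Nominals, Inverse Roles, or Number Restrictions

Symmetry axioms are treated here as a use of inverse roles.

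**Theorem 2.** *If $\mathcal K$ has no number restrictions, or no inverse roles, or no nominals, then the algorithm can be implemented to run in deterministic exponential time, with numbers coded in binary.*

*Proof.* Call a label *named* if it contains a name. We first show that every root label is named. Without number restrictions, the *NI*-rule never applies, so this is clear. In the other two cases we use induction on the saturation, with an additional invariant.

Without inverse roles, the invariant is that an arc containing an inverse role has a named source. The $\geq$-rule introduces only atomic roles. The *Hyp*-, *Upd*-, and $\approx_1$-rules give a conclusion with an inverse role only if a premise with the same source has one. The conclusion of the *Rev*-rule has a root label as its source. In the $\approx_2$- and *NI*-rules, a bound counts $\alpha^-$. So $\alpha$ contains an inverse role or its source is already a root label, and either way its source is named.

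Without nominals, names occur in no consequent of a DL-clause, and they occur as fillers only in restrictions $O_a\sqsubseteq{\geq}1\,R.O_b$. The invariant is that an arc with a named target has a named source, and that $M\rightsquigarrow M'$ with $M'$ named implies that $M$ is named. The *Hyp*-rule adds no names, and the $\geq$-rule respects the invariant by the form of these restrictions. In the *Upd*- and $\approx$-rules, a name in the second label of a conclusion is either already in $M$ or is traced back to $M$ by the invariant for the premises. The *Join*- and *Rev*-rules start from root labels. Finally, the target in the *NI*-rule is a root label, hence named, so its source is named too.

By (W1), a weighted ABox now has exactly one class per name, each of weight 1. The derivation has at most $2^{\nu^2}$ leaves. At each leaf there are exponentially many choices of labels and colors for these classes, and we try them all.

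Condition (W4) is monotone in $\Phi$, so the largest possible $\Phi$ is obtained by repeatedly deleting links $t$ for which no suitable $\sigma_t$ and $\tau_t$ exist. We then test whether suitable $\eta_i$ exist. For these tests, cap the count of each restriction at $n+1$, which leaves exponentially many count vectors. Compute the attainable vectors by dynamic programming, adding links from $\Phi$ arbitrarily often and, for $\tau_t$, at most one permitted link per class. Each test takes exponential time. □

### 5.2 Horn Knowledge Bases

**Theorem 3.** *Let $\mathcal K$ be Horn, and let $\mathcal S$ be a saturation of a clause set $\mathcal C$ obtained from $\mathcal C(\mathcal K)$ by identifying names.*

- *If a label of $\mathcal S$ contains $\bot$, then $\mathcal C$ has no model.*
- *If a label contains two names, then they denote the same element in every model.*
- *If $\mathcal S$ has no clash, then $\mathcal C$ has a model.*

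*Satisfiability is thus decided without branching, in time $2^{O(k^2)}|\mathcal K|^{O(1)}$.*

*Proof.* Fix a model of $\mathcal C$. We show by induction that every label is satisfied by some element, every root label by exactly one, every update $M\rightsquigarrow M'$ is a true inclusion, and every arc $(M,\rho,N)$ is satisfied by some pair $(e,f)$ for each $e$ satisfying $M$.

For the *Hyp*-rule, this holds because each consequent has one atom. The $\geq$-, *Upd*-, and *Root*-rules are immediate. Every bound allows at most one neighbor, so the two elements combined by an $\approx$-rule are equal. In the *NI*-rule, all elements satisfying $M$ are counted at one element by a restriction with $n=1$, so there is only one of them. In the *Join*-rule, an element satisfying $N$ must be the unique one satisfying $M$. In the *Rev*-rule, $\alpha$ is satisfied by a pair whose second component is the unique element satisfying $N$. This proves the first two claims.

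For the third, consider the one-element interpretation in which all atoms are true. All consequents are nonempty and all restrictions have $n=1$, so it is a weak model. Lemma 5 then gives a model.

Hence only the first child of an *Id*-inference is needed, and no weighted ABox has to be found. At most $\nu$ saturations are computed, and Lemma 8 gives the time bound. □

### 5.3 The Logic $\mathcal{ELHO}$

On Horn input, many inferences can be skipped. Call a label *dead* once it has an update. Call an arc *dead* once its source is dead or a strictly larger arc with the same source has been derived. All other labels and arcs are *live*. For the one-element interpretation, the states and moves of Lemma 5 are exactly the live labels and arcs, and its proof uses only inferences on these. Theorem 3 therefore remains true if we skip inferences that have a dead label or arc as a premise. We also stop at the first clash, and give the *Rev*-rule the lowest priority.

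**Theorem 4.** *With this strategy, the algorithm runs in polynomial time on $\mathcal{ELHO}$ knowledge bases.*

*Proof.* The clause set has only restrictions $A\sqsubseteq{\geq}1\,R.B$ and clauses of the forms
$$A_1(x)\wedge\dots\wedge A_h(x)\to B(x),\qquad R(x,y)\wedge A(y)\to B(x),\qquad R(x,y)\to S(x,y),$$
with $R$ and $S$ atomic. All bounds are root labels.

Inverse roles enter an arc only from the reverse of a closed arc with the same end labels. Afterwards the source stays fixed and the target only grows. So no arc violates an instance that maps $x$ to its target and $y$ to its source, and the *Hyp*-rule never enlarges a target. The $\approx_1$-rule merges only arcs with equal targets. Every label is therefore a singleton or the result of an update. Each label has at most one update, so there are polynomially many labels.

A new arc derived by the *Hyp*-, *Upd*-, $\approx_1$-, or $\approx_2$-rule strictly contains a live premise, which then becomes dead. Hence the arcs form increasing chains, each starting at a conclusion of the $\geq$- or *Rev*-rule. The $\geq$-rule has polynomially many conclusions.

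Suppose that the *Rev*-rule derives a new arc from $\alpha=(M,\rho,N)$, and that it was applied earlier to $(M,\rho_0,N)$. The earlier arc is contained in a live arc $\alpha'$ with source $M$. No other rule yields a new fact at this point, so $\alpha'$ is closed and its target is live. By the *Join*-rule this target is $N$, and by the $\approx_1$-rule $\alpha'=\alpha$. Thus $\rho_0\subsetneq\rho$, and the *Rev*-rule is applied $O(k)$ times for each pair of labels. Each of the at most $\nu$ saturations is therefore computed in polynomial time. □

## 6. Conclusion

We have shown that hypertableau inferences can be organized into a worst-case optimal decision procedure for $\mathcal{SHOIQ}^+$ that remains optimal on its standard fragments. The exponential part of the running time depends only on the shape of the terminology: the assertions and the binary numbers contribute a polynomial factor.

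Our results concern the worst case. We have not implemented the calculus, and an implementation would need a good search strategy for weighted ABoxes. We also do not know the least possible degree of the exponent in Theorem 1.
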